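\documentclass{amsart}

\usepackage[mathcal]{euscript}
\usepackage{amssymb, amsfonts}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\pro}{\textup{pro-}}
\newcommand{\dfn}{\textbf}

\begin{document}

\title{Strict Model Structures via Transition Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Model structures, pro-categories, two-out-of-three axiom, properness}

\begin{abstract}
We give a short proof of Isaksen's theorem that the pro-category of a
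proper model category $\C$ has a proper model structure whose weak
equivalences and cofibrations are the essentially levelwise ones.
A weak equivalence can be recognized on any of its level representations,
by asking that the transition squares eventually factor through weak
equivalences. This reduces the two-out-of-three axiom and properness to
statements about $3 \times 3$ diagrams in $\C$.
\end{abstract}

\maketitle

\section{Introduction}

The pro-category $\pro \C$ is obtained from a category $\C$ by formally
adjoining cofiltered limits. In \'etale homotopy theory \cite{AM} and in
shape theory \cite{EH}, the category $\C$ has a homotopy theory, and one
wants to extend it to $\pro \C$. Edwards and Hastings \cite{EH} did this
for model categories satisfying a niceness condition. Isaksen
\cite[Thm.~4.15]{strict} did it for every proper model category. In his
\emph{strict model structure}, the weak equivalences are the maps that are
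isomorphic to levelwise weak equivalences.

The hard part of Isaksen's theorem is the two-out-of-three axiom. Two
composable weak equivalences come with unrelated level representations,
joined only by a pro-isomorphism. The proof in \cite{strict} reindexes so
that this pro-isomorphism becomes a level map. It then reindexes again,
over a quotient of a category of chains, in order to factor that map into
two pro-isomorphisms, one a levelwise cofibration and the other a
levelwise fibration \cite[Lem.~3.2]{strict}. The later treatment of Barnea
and Schlank \cite[Lem.~3.6 and Prop.~3.7]{BSind} rests on the same lemma.

Our purpose is to prove the whole theorem without ever matching up two
level representations. We use the following test, which is valid for
\emph{every} level representation $f$ indexed by a directed set: $f$ is a
strict weak equivalence if and only if for each $s$ there is $t \geq s$
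such that the square $f_t \to f_s$ factors through a weak equivalence of
$\C$. Given a diagram of pro-objects, we may therefore fix one arbitrary
level representation and look at just three of its levels. The
two-out-of-three axiom and properness become elementary facts about finite
diagrams in $\C$. These facts can be dualized, even though the passage to
$\pro \C$ is not self-dual.

The rest of the proof shortens too. The test comes with closure under
retracts, which \cite{strict} imports from \cite[Thm.~5.5]{limits}. The
lifting axiom is checked against constant maps, with no reindexing, and
without first showing that a strict acyclic cofibration has a single level
representation by acyclic cofibrations.

Several ingredients are known, and we reprove them. The construction
behind the test is due to Fausk and Isaksen \cite[Lem.~3.1]{FI}. The test
is dual to a familiar criterion for being a filtered colimit of finitely
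presentable objects from a given class, which Raptis and Rosick\'y
\cite{RR} applied to weak equivalences in order to study their
accessibility. The pullbacks and pushouts in Section~\ref{sec:we} are
finite counterparts of those in
\cite[Lem.~3.5, Lem.~3.6, and Thm.~4.15]{strict}. The factorizations in
Section~\ref{sec:model} are the Reedy factorizations of \cite{EH} and
\cite{strict}, and the reduction of lifting problems to constant maps
appears in \cite[\S 5]{strict} and \cite{BSnew}. Our contribution is to
verify the axioms directly on transition squares.

Section~\ref{sec:prelim} recalls some facts about pro-categories and
establishes the test. Section~\ref{sec:we} contains every argument that
uses properness. The model structure is assembled in
Section~\ref{sec:model}.

We use only the elementary theory of model categories, as found in
\cite{Hovey}. A model category has all small limits and colimits but, as
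in \cite{strict}, its factorizations need not be functorial. It is
\dfn{proper} if weak equivalences are preserved by base change along
fibrations and by cobase change along cofibrations.

\section{Preliminaries on Pro-Categories}
\label{sec:prelim}

\subsection{Level Representations}

A \dfn{pro-object} of a category $\C$ is a diagram in $\C$ indexed by a
small cofiltered category. The pro-objects form a category $\pro \C$ with
\[
\Hom(X,Y) = \lim_s \colim_t \Hom_{\C}(X_t, Y_s).
\]
Write $c: \C \to \pro \C$ for the inclusion of the constant pro-objects.
The formula shows that $c$ is fully faithful, that $c$ preserves finite
limits, and that each $X$ is the limit in $\pro \C$ of the objects $cX_s$.

When $X$ is indexed by a directed set, its structure maps are
$X_t \to X_s$ for $t \geq s$. A directed set is \dfn{cofinite} if each
element has only finitely many predecessors. We take the following general
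facts for granted; none of them involves homotopy theory.

\begin{enumerate}
\item[(P1)] Any pro-object is isomorphic to one indexed by a cofinite
directed set \cite[Thm.~2.1.6]{EH}.
\item[(P2)] For a finite partially ordered set $A$, the evident functor
from $\pro(\C^A)$ to $(\pro \C)^A$ is an equivalence \cite{Meyer},
\cite[Thm.~3.1]{limits}.
\item[(P3)] If $\C$ has finite limits and colimits, then pullbacks and
pushouts of natural transformations may be formed levelwise in $\pro \C$
\cite[App.~4.2]{AM}.
\item[(P4)] If $\C$ is complete and cocomplete, then so is $\pro \C$
\cite[Prop.~11.1]{prospace}.
\end{enumerate}

By (P1) and (P2), a diagram in $\pro \C$ of shape $A$ is isomorphic to a
diagram of natural transformations, all indexed by one cofinite directed
set. A diagram of natural transformations isomorphic to a given diagram is
a \dfn{level representation} of it, and a single natural transformation is
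a \dfn{level map}.

Let $\Ar \C$ be the category of arrows of $\C$. We call its morphisms
\dfn{squares}. A level map $f$ is the same as a pro-object of $\Ar \C$,
and its structure maps $f_t \to f_s$ are its \dfn{transition squares}. To
say that a square $u \to v$ \dfn{factors through} a map $m$ means that it
is a composite $u \to m \to v$ in $\Ar \C$.

\subsection{Essentially Levelwise Maps}

\begin{definition}
Let $M$ be a class of maps in $\C$. A map in $\pro \C$ is
\dfn{essentially levelwise} in $M$ if it has a level representation $f$
with every $f_s$ in $M$.
\end{definition}

It is convenient to treat objects before maps. The last implication in
the next proof follows \cite[Lem.~3.1]{FI}.

\begin{proposition}
\label{prop:test}
Let $M$ be a class of objects in a category $\D$, and let $X$ be a
pro-object of $\D$ indexed by a directed set $I$. The following are
equivalent.
\begin{enumerate}
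\item $X$ is isomorphic to a pro-object with values in $M$.
\item $X$ is a retract of a pro-object with values in $M$.
\item For each $s$ there is $t \geq s$ such that $X_t \to X_s$ factors
through an object of $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (1) implies (2). Suppose that $X \to N \to X$ is the identity,
where $N$ has values in $M$. Represent $N \to X \to cX_s$ by a map
$N_j \to X_s$, and represent $X \to N \to cN_j$ by a map $X_t \to N_j$.
The composite $X_t \to N_j \to X_s$ represents the projection
$X \to cX_s$, so it becomes the structure map once $t$ is large enough.
Thus (2) implies (3).

Assume (3). After reindexing along the projection
$I \times \mathbb{N} \to I$, we can choose for each $s$ a strictly larger
index $s^+$ and a factorization
\[
X_{s^+} \xrightarrow{\ a_s\ } N_s \xrightarrow{\ b_s\ } X_s
\]
of the structure map, with $N_s$ in $M$. Write $s \prec t$ when
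$s^+ \leq t$. This is a strict partial order on $I$ in which any two
elements have an upper bound. For $s \prec t$, define $N_t \to N_s$ to be
\[
N_t \xrightarrow{\ b_t\ } X_t \longrightarrow X_{s^+}
\xrightarrow{\ a_s\ } N_s.
\]
Since each $b_t a_t$ is a structure map of $X$, these maps compose
correctly and define a pro-object $N$ indexed by $(I, \preceq)$. For the
same reason, the $a_s$ and $b_s$ commute with the structure maps
associated to $s \prec t$. They therefore represent maps $a: X \to N$ and
$b: N \to X$; to check the compatibility of $b_s$ and $b_{s'}$ for
$s \leq s'$, restrict both to $N_t$ for some $t \succ s, s'$. Finally,
$b_s a_s$ is a structure map of $X$ and $a_s b_{s^+}$ is a structure map
of $N$. Hence $a$ and $b$ are inverse isomorphisms.
\end{proof}

\begin{corollary}
\label{cor:test}
Let $M$ be a class of maps in $\C$.
\begin{enumerate}
\item A level map $f$ indexed by a directed set is essentially levelwise
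in $M$ if and only if for each $s$ there is $t \geq s$ such that
$f_t \to f_s$ factors through a map in $M$.
\item The maps that are essentially levelwise in $M$ are closed under
retracts.
\item If $f$ is essentially levelwise in $M$ and $q$ is a map in $\C$,
then every square $f \to cq$ factors through $cm$ for some $m$ in $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
Identify $\Ar(\pro \C)$ with $\pro(\Ar \C)$ by (P2). Parts (1) and (2) are
Proposition~\ref{prop:test} for $\D = \Ar \C$. In (3) we may assume that
every $f_s$ lies in $M$, and then the square is represented by some
$f_s \to q$.
\end{proof}

\section{Strict Weak Equivalences}
\label{sec:we}

From now on, $\C$ is a proper model category.

\begin{definition}
A map in $\pro \C$ is a \dfn{strict weak equivalence} if it is an
essentially levelwise weak equivalence. A square in $\C$ is \dfn{thin} if
it factors through a weak equivalence.
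\end{definition}

Thinness is a self-dual notion. The next lemma is the two-out-of-three
axiom in finite form.

\begin{lemma}
\label{lem:three}
Consider a commutative diagram
\[
\xymatrix@R=1.5pc{
X_2 \ar[r]^{f_2} \ar[d] & Y_2 \ar[r]^{g_2} \ar[d] & Z_2 \ar[d] \\
X_1 \ar[r]^{f_1} \ar[d] & Y_1 \ar[r]^{g_1} \ar[d] & Z_1 \ar[d] \\
X_0 \ar[r]^{f_0}        & Y_0 \ar[r]^{g_0}        & Z_0 }
\]
in $\C$, and put $h_k = g_k f_k$.
\begin{enumerate}
\item[(a)] If $g_2 \to g_1$ and $f_1 \to f_0$ are thin, then so is
$h_2 \to h_0$.
\item[(b)] If $h_2 \to h_1$ and $g_1 \to g_0$ are thin, then so is
$f_2 \to f_0$.
\item[(c)] If $f_2 \to f_1$ and $h_1 \to h_0$ are thin, then so is
$g_2 \to g_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case, let the first given square factor through the weak
equivalence $w': A' \to B'$ and the second through the weak equivalence
$w: A \to B$.

(a) Here we have maps
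\[
Y_2 \to A' \to Y_1, \quad Z_2 \to B' \to Z_1, \quad
X_1 \to A \to X_0, \quad Y_1 \to B \to Y_0.
\]
Factor $A' \to Y_1 \to B$ as a cofibration $A' \to E$ followed by a
fibration $E \to B$. By properness, both maps
\[
P = A \times_B E \longrightarrow E \longrightarrow E \amalg_{A'} B' = Q
\]
are weak equivalences. We claim that $h_2 \to h_0$ factors as
\[
\xymatrix@R=1.5pc{
X_2 \ar[r] \ar[d]_{h_2} & P \ar[r] \ar[d]^{\sim} & X_0 \ar[d]^{h_0} \\
Z_2 \ar[r] & Q \ar[r] & Z_0. }
\]
The map $X_2 \to P$ has components $X_2 \to X_1 \to A$ and
$X_2 \to Y_2 \to A' \to E$, which agree in $B$. The map $Q \to Z_0$ has
components $B' \to Z_1 \to Z_0$ and $E \to B \to Y_0 \to Z_0$, which agree
on $A'$. The other two maps are $P \to A \to X_0$ and $Z_2 \to B' \to Q$.
The rows compose to the given maps. Both paths around the left square
equal $X_2 \to Y_2 \to A' \to Q$, and both paths around the right square
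equal $P \to B \to Y_0 \to Z_0$.

(b) Now we have maps
\[
X_2 \to A' \to X_1, \quad Z_2 \to B' \to Z_1, \quad
Y_1 \to A \to Y_0, \quad Z_1 \to B \to Z_0.
\]
Factor $B' \to Z_1 \to B$ as an acyclic cofibration $B' \to E$ followed by
a fibration $E \to B$, and put $P = A \times_B E$. The maps
$A' \to X_1 \to Y_1 \to A$ and $A' \to B' \to E$ agree in $B$, so they
define $u: A' \to P$. The map $A' \to E$ is a weak equivalence, and so is
$P \to E$ by properness. Hence $u$ is a weak equivalence. The square
$f_2 \to f_0$ factors as
\[
\xymatrix@R=1.5pc{
X_2 \ar[r] \ar[d]_{f_2} & A' \ar[r] \ar[d]^{u} & X_0 \ar[d]^{f_0} \\
Y_2 \ar[r] & P \ar[r] & Y_0. }
\]
Here $Y_2 \to P$ has components $Y_2 \to Y_1 \to A$ and
$Y_2 \to Z_2 \to B' \to E$, and the maps on the right are
$A' \to X_1 \to X_0$ and $P \to A \to Y_0$. Both paths around the left
square have components $X_2 \to Y_1 \to A$ and $X_2 \to Z_2 \to B' \to E$.
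Both paths around the right square equal $A' \to X_1 \to Y_0$.

(c) This is (b) in the proper model category $\C^{\mathrm{op}}$, with the
diagram rotated by a half turn.
\end{proof}

\begin{proposition}
\label{prop:2of3}
The strict weak equivalences satisfy the two-out-of-three axiom.
\end{proposition}

\begin{proof}
Take any level representation of $X \xrightarrow{f} Y \xrightarrow{g} Z$
indexed by a directed set, put $h = gf$, and fix an index $s$. We use
Corollary~\ref{cor:test}(1) throughout. If $f$ and $g$ are strict weak
equivalences, choose $t \geq s$ with $f_t \to f_s$ thin and then
$u \geq t$ with $g_u \to g_t$ thin. Lemma~\ref{lem:three}(a), applied to
the levels $u$, $t$, $s$, says that $h_u \to h_s$ is thin. So $h$ is a
strict weak equivalence.

If $g$ and $h$ are strict weak equivalences, choose $t$ for $g$, then $u$
for $h$, and use (b). If $h$ and $f$ are, choose $t$ for $h$, then $u$ for
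$f$, and use (c).
\end{proof}

Properness is handled by the same method.

\begin{lemma}
\label{lem:base}
Consider two composable maps of cospans in $\C$, running from $k = 2$ to
$k = 1$ to $k = 0$, where the cospans are
\[
X_k \xrightarrow{\ p_k\ } Y_k \xleftarrow{\ f_k\ } Z_k.
\]
Let $f'_k: X_k \times_{Y_k} Z_k \to X_k$ be the base change of $f_k$. If
$f_2 \to f_1$ is thin and $p_1 \to p_0$ factors through a fibration, then
$f'_2 \to f'_0$ is thin.
\end{lemma}

\begin{proof}
Let $f_2 \to f_1$ factor through the weak equivalence $w': A' \to B'$, and
let $p_1 \to p_0$ factor through the fibration $A \to B$. Regard $A'$ and
$B'$ as objects over $B$ by means of $B' \to Y_1 \to B$. The given maps
induce a factorization
\[
\xymatrix@R=1.5pc{
X_2 \times_{Y_2} Z_2 \ar[r] \ar[d] & A \times_B A' \ar[r] \ar[d] &
  X_0 \times_{Y_0} Z_0 \ar[d] \\
X_2 \times_{Y_2} Y_2 \ar[r] & A \times_B B' \ar[r] &
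  X_0 \times_{Y_0} Y_0 }
\]
of $f'_2 \to f'_0$. The middle vertical map is the base change of $w'$
along the fibration $A \times_B B' \to B'$, so it is a weak equivalence.
\end{proof}

\begin{proposition}
\label{prop:proper}
Strict weak equivalences are preserved by base change along essentially
levelwise fibrations and by cobase change along essentially levelwise
cofibrations.
\end{proposition}

\begin{proof}
Let $f$ be a strict weak equivalence and $p$ an essentially levelwise
fibration with the same target. Take any level representation of this
cospan indexed by a directed set, and form the base change $f'$ of $f$
levelwise. Given $s$, choose $t \geq s$ such that $p_t \to p_s$ factors
through a fibration, and then $u \geq t$ such that $f_u \to f_t$ is thin.
By Lemma~\ref{lem:base}, $f'_u \to f'_s$ is thin. So $f'$ is a strict weak
equivalence by Corollary~\ref{cor:test}(1).

For cobase change along an essentially levelwise cofibration $i$, first
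choose $t \geq s$ with $f_t \to f_s$ thin, and then $u \geq t$ such that
$i_u \to i_t$ factors through a cofibration. Now apply
Lemma~\ref{lem:base} in $\C^{\mathrm{op}}$.
\end{proof}

\section{Strict Model Structures}
\label{sec:model}

The remaining two classes of maps are defined as in \cite{strict}. For a
level map $p: X \to Y$ indexed by a cofinite directed set, the
\dfn{relative matching map} at $s$ is
\[
M_s p: X_s \longrightarrow Y_s \times_{\lim_{t<s} Y_t} \lim_{t<s} X_t.
\]

\begin{definition}
A \dfn{strict cofibration} is an essentially levelwise cofibration. A
\dfn{special fibration} is a map with a level representation $p$, indexed
by a cofinite directed set, such that every $M_s p$ is a fibration. It is
a \dfn{special acyclic fibration} if $p$ can be chosen with every $M_s p$
an acyclic fibration. A \dfn{strict fibration} is a retract of a special
fibration.
\end{definition}

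The next two proofs proceed by induction on the number of predecessors of
an index.

\begin{lemma}
\label{lem:factor}
Each map in $\pro \C$ is an essentially levelwise cofibration followed by
a special acyclic fibration. It is also an essentially levelwise acyclic
cofibration followed by a special fibration.
\end{lemma}

\begin{proof}
Represent the map by a level map $X \to Y$ over a cofinite directed set.
Suppose that a natural factorization
$X_t \xrightarrow{i_t} Z_t \xrightarrow{p_t} Y_t$ has been constructed for
$t < s$. Use the appropriate factorization in $\C$ to write the induced
map out of $X_s$ as
\[
X_s \xrightarrow{\ i_s\ } Z_s \longrightarrow
Y_s \times_{\lim_{t<s} Y_t} \lim_{t<s} Z_t.
\]
The components of the second map define $p_s$ and the structure maps
$Z_s \to Z_t$, and that map is then $M_s p$.
\end{proof}

\begin{lemma}
\label{lem:induct}
Let $p: X \to Y$ be a level map over a cofinite directed set. If a map
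$i: A \to B$ in $\pro \C$ has the left lifting property with respect to
every $cM_s p$, then it has the left lifting property with respect to $p$.
\end{lemma}

\begin{proof}
A lift in a square $i \to p$ amounts to a compatible family of lifts
$\ell_s: B \to cX_s$ in the squares $i \to cp_s$. Suppose that these have
been chosen for $t < s$. Since $c$ preserves finite limits, they combine
with $B \to cY_s$ to give a map from $B$ to the target of $cM_s p$.
Together with $A \to cX_s$, this is a square $i \to cM_s p$. Take $\ell_s$
to be a lift in it.
\end{proof}

\begin{corollary}
\label{cor:level}
Special acyclic fibrations are strict weak equivalences, and strict
fibrations are essentially levelwise fibrations.
\end{corollary}

\begin{proof}
The restriction of $p$ to the indices $t \leq s$ is isomorphic to $cp_s$.
Apply Lemma~\ref{lem:induct} to this restriction, with $i$ constant. It
shows that $p_s$ has every right lifting property in $\C$ shared by the
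maps $M_t p$. So if all the $M_t p$ are fibrations, or all are acyclic
fibrations, then the same holds for the $p_s$. Retracts are covered by
Corollary~\ref{cor:test}(2).
\end{proof}

\begin{lemma}
\label{lem:constant}
Let $i: A \to B$ be a strict cofibration, and let $q: S \to T$ be a
fibration in $\C$. If $q$ is acyclic or $i$ is a strict weak equivalence,
then $i$ has the left lifting property with respect to $cq$.
\end{lemma}

\begin{proof}
Consider a square $i \to cq$. By Corollary~\ref{cor:test}(3), it factors
through a constant cofibration. If $q$ is acyclic, we obtain a lift from
the lifting axiom in $\C$.

If $i$ is a strict weak equivalence, factor the square instead as
$i \to cw \to cq$, where $w: U \to V$ is a weak equivalence. Write $w$ as
an acyclic cofibration $k: U \to E$ followed by an acyclic fibration
$r: E \to V$. By the first case, the induced square $i \to cr$ has a lift
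$B \to cE$. The induced square $k \to q$ has a lift $E \to S$ in $\C$. The
composite $B \to cE \to cS$ is a lift in the original square.
\end{proof}

\begin{theorem}[Isaksen]
\label{thm:main}
For every proper model category $\C$, the category $\pro \C$ is a proper
model category in which the weak equivalences, cofibrations, and
fibrations are the strict ones.
\end{theorem}

\begin{proof}
Limits and colimits exist by (P4), and the two-out-of-three axiom is
Proposition~\ref{prop:2of3}. The three classes are closed under retracts,
the first two by Corollary~\ref{cor:test}(2) and the third by its
definition. Lemma~\ref{lem:factor} and Corollary~\ref{cor:level} supply
both factorizations.

Let $i$ be a strict cofibration. If $i$ is a strict weak equivalence, then
by Lemmas~\ref{lem:constant} and~\ref{lem:induct} it lifts against special
fibrations, and hence against all strict fibrations. This is one half of
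the lifting axiom. The same lemmas show that any $i$ lifts against special
acyclic fibrations.

For the other half, it therefore suffices to show that a strict fibration
$p$ that is a strict weak equivalence is a retract of a special acyclic
fibration. Write $p = qj$, with $j$ a strict cofibration and $q$ a special
acyclic fibration. By the two-out-of-three axiom, $j$ is a strict weak
equivalence. It lifts against $p$ by the first half, and so $p$ is a
retract of $q$.

Finally, properness follows from Proposition~\ref{prop:proper} and
Corollary~\ref{cor:level}.
\end{proof}

\begin{remark}
The descriptions of the acyclic maps in
\cite[Prop.~4.13 and Prop.~4.14]{strict} are now consequences of the
theorem and its proof. We have just seen that the strict acyclic
fibrations are the retracts of special acyclic fibrations. Likewise, the
second factorization of Lemma~\ref{lem:factor} exhibits any strict acyclic
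cofibration as a retract of an essentially levelwise acyclic cofibration.
By Corollary~\ref{cor:test}(2), it is one itself.
\end{remark}

\end{document}
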